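\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{Graphs whose Cartesian square has a smaller routing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C76, 05C85, 20B30, 68R10}
\keywords{routing via matchings, Cartesian products, double cosets}

\begin{abstract}
The routing number $\rt(G)$ of a connected graph $G$ is the least $k$ such
that every permutation of its vertices can be carried out in $k$ rounds of
swaps along disjoint edges. Alon, Chung and Graham asked whether
$\rt(G\cart G)\geq \rt(G)$ always holds. We prove that it does not: for every
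$\varepsilon>0$ there is a graph with
$\rt(G\cart G)\leq(4/5+\varepsilon)\rt(G)$, and the same is true for higher
Cartesian powers. We also determine asymptotically the routing number of the
product of a large star with any fixed connected graph. It follows that every
connected graph with at least two vertices lowers the routing number of some
graph by which it is multiplied.
\end{abstract}

\maketitle

\section{Introduction\label{Sect_Intro}}

This paper concerns the behaviour under Cartesian products of the routing
number, a graph parameter introduced by Alon, Chung and Graham in \cite{ACG}.
Let $G$ be a finite connected graph with one pebble on each vertex. A
\emph{step} consists of choosing a matching of $G$, possibly empty, and
swapping the two pebbles on each of its edges. To \emph{route} a permutation
$\pi$ of $V(G)$ is to bring the pebble which starts at $v$ to $v^{\pi}$, for
every $v$, by a sequence of steps. The \emph{routing number} $\rt(G)$ is the
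least $k$ such that every permutation can be routed in $k$ steps.

We write $G\cart H$ for the Cartesian product of $G$ and $H$. Its vertex set
is $V(G)\times V(H)$, and two vertices are adjacent if they agree in one
coordinate and are adjacent in the other. The product of $d$ copies of $G$ is
denoted by $G^{d}$. Every permutation of a rectangular array is a product of
three permutations which preserve, in turn, each row, each column and each row.
This gives (\cite{ACG}, Theorem 4; see also \cite{BA} and \cite{Benes})
\begin{equation}
\rt(G\cart H)\leq 2\rt(G)+\rt(H). \label{Eq_Product}
\end{equation}
In the other direction, it is asked in \cite{ACG} whether
\begin{equation}
\rt(G\cart G)\geq \rt(G) \label{Eq_Question}
\end{equation}
for every connected graph $G$. The inequality is very plausible. Passing to the
square doubles the diameter, and a hardest permutation of $G$ may be prescribed
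in all rows at once. To our knowledge the question has remained open. Our main
result answers it in the negative, by a constant factor.

\begin{theorem}
\label{Th_Main}For every $\varepsilon>0$ and every integer $k\geq2$ there is a
connected graph $G$ such that
\[
\rt(G^{d})\leq\left(\tfrac45+\varepsilon\right)\rt(G)
\qquad\text{for all } 2\leq d\leq k.
\]
In particular, \eqref{Eq_Question} is false in general.
\end{theorem}

The examples are easy to describe. Let $\Gamma(n,q)$ be obtained from the
complete graph on $q+2n+2$ vertices by attaching $n$ pendant vertices to each
of two of its vertices.

\begin{theorem}
\label{Th_Gamma}Let $d\geq2$, let $m$ be a positive even integer and let
$n=m^{2}$. If $q$ is a sufficiently large multiple of $n$, then
$\Gamma=\Gamma(n,q)$ satisfies
\[
\rt(\Gamma)\geq\tfrac52 n
\qquad\text{and}\qquad
2n\leq\rt(\Gamma^{d})\leq 2n+(4d+1)m+25d^{2}.
\]
\end{theorem}

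\begin{remark}
\label{Rem_Explicit}For $d=2$ one may take $q=4n(4n+2)^{2}$. The choice $m=26$
then gives an explicit graph with
$\rt(\Gamma\cart\Gamma)\leq1686<1690\leq\rt(\Gamma)$.
\end{remark}

The saving has the following source. When two pendant vertices exchange their
pebbles, one of them must first accept a pebble which does not belong there,
and removing that pebble costs an extra swap. In $\Gamma\cart\Gamma$ a pendant
vertex is replaced by a large clique, which can be emptied and refilled in
batches, so that only the first batch causes extra swaps. The proof has to
organize this for an arbitrary permutation. It also has to deal, at no cost to
the leading term, with the vertices both of whose coordinates are pendant.

If the two factors may differ, a larger saving is possible, and one of the
factors can be prescribed. Recall that the star $K_{1,n}$ has routing number
$\lfloor 3n/2\rfloor$ (see \cite{ACG}).

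\begin{theorem}
\label{Th_Star}Let $H$ be a fixed connected graph with $h$ vertices. Then, as
$n\rightarrow\infty$,
\[
\rt(K_{1,n}\cart H)=\left(1+\frac{1}{2h}\right)n+O(n^{2/3}).
\]
\end{theorem}

\begin{corollary}
\label{Coro_Chain}Let $H$ be a connected graph with at least two vertices and
let $k\geq1$. Then every sufficiently large star $G$ satisfies
\[
\rt(G)>\rt(G\cart H)>\rt(G\cart H^{2})>\cdots>\rt(G\cart H^{k}).
\]
Moreover, if $\rt(G\cart H)\geq c\cdot\rt(G)$ for all connected graphs $G$ and
$H$, then $c\leq2/3$.
\end{corollary}

\begin{remark}
We have not determined whether the constants $4/5$ and $2/3$ are best possible,
and we have made no attempt to find a smallest counterexample to
\eqref{Eq_Question}.
\end{remark}

We close the introduction with some related work. Zhang \cite{Zhang} proved
that every tree on $n$ vertices has routing number at most $3n/2+O(\log n)$.
Cycles, complete bipartite graphs and hypercubes are treated by Li, Lu and Yang
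in \cite{LLY}, and spectral expanders by Nenadov in \cite{Nenadov}. Childs,
Schoute and Unsal \cite{CSU} extend the routing scheme behind
\eqref{Eq_Product} to more general products, with a view to moving qubits in a
quantum processor. For algorithmic questions see \cite{BR}. Two familiar devices
are used below. Our lower bounds extend the count of swaps which gives the lower
bound for stars in \cite{ACG}, and Lemma \ref{Lem_Job} is a version of the
pipelining of pebbles towards a root in the tree algorithms of \cite{ACG} and
\cite{Zhang}.

\section{Products of matchings\label{Sect_Prelim}}

In this section we collect some elementary facts and prove the lower bounds in
Theorem \ref{Th_Gamma}.

Permutations act on the right. A routing is \emph{inside} a set $U$ of vertices
if all the edges it uses have both ends in $U$. Routings inside disjoint sets
can be run simultaneously. Reversing the order of the steps of a routing of
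$\pi$ gives a routing of $\pi^{-1}$. We identify $\Sym(U)$ with the group of
permutations which fix every vertex outside $U$.

\begin{lemma}
\label{Lem_Hamming}A Cartesian product of at most $d$ complete graphs has
routing number at most $4d-2$.
\end{lemma}

\begin{proof}
Every permutation is a product of two elements of order at most $2$, so a
complete graph has routing number at most $2$. Now use \eqref{Eq_Product} and
induction.
\end{proof}

\begin{lemma}
\label{Lem_Exchange}Let $x_{1},\ldots,x_{k},p_{1},\ldots,p_{k}$ be distinct
neighbours of a vertex $v$. Some permutation which interchanges the sets
$\{x_{1},\ldots,x_{k}\}$ and $\{p_{1},\ldots,p_{k}\}$, and fixes all other
vertices, can be routed in $2k+1$ steps inside the set formed by $v$ and these
neighbours.
\end{lemma}

\begin{proof}
Swap along $vp_{1},vx_{1},vp_{2},vx_{2},\ldots,vp_{k},vx_{k},vp_{1}$, in this
order. The pebble at $p_{j}$ goes to $x_{j}$ and the pebble at $x_{j}$ goes to
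$p_{j+1}$, with indices modulo $k$. The pebble at $v$ returns to $v$.
\end{proof}

We fix notation for $\Gamma=\Gamma(n,q)$. Its vertex set is $V=C\cup L$, where
$C$ is the clique and $L=L_{1}\cup L_{2}$ is the set of pendant vertices. The
$n$ vertices of $L_{s}$ are attached to $u_{s}\in C$.

\begin{lemma}
\label{Lem_Lower}We have $\rt(\Gamma)\geq5n/2$, and $\rt(\Gamma^{d})\geq2n$ for
all $d\geq 2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a product of $n$ disjoint transpositions $(x\ y)$ with
$x\in L_{1}$ and $y\in L_{2}$, and suppose that $\sigma$ is routed in $t$
steps. We count the pairs consisting of a vertex $u_{s}$ and a step in which
$u_{s}$ takes part in a swap. There are at most $2t$ such pairs.

The $n$ pebbles starting in $L_{s}$ must leave $L_{s}\cup\{u_{s}\}$. Hence each
of $u_{1},u_{2}$ takes part in at least $n$ swaps with other vertices of $C$.
Next, let $(x\ y)$ be one of the transpositions. Both $xu_{1}$ and $yu_{2}$ are
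used. Suppose that each is used only once. Then the swap on $xu_{1}$ brings to
$x$ the pebble which started at $y$, so it occurs strictly after the swap on
$yu_{2}$. By symmetry it also occurs strictly before it, a contradiction. Thus
at least $3n$ swaps take place on pendant edges, and $2t\geq2n+3n$.

For the second assertion apply $\sigma$ to the first coordinate of $V^{d}$.
Each of the $n|V|^{d-1}$ pebbles starting in $L_{1}\times V^{d-1}$ must make a
move which changes its first coordinate from an element of $L_{1}$ to $u_{1}$,
and a move which changes it from $u_{1}$ to another element of $C$. A swap
accounts for at most one move of these kinds, and such a swap uses a vertex of
$\{u_{1}\}\times V^{d-1}$. So at most $|V|^{d-1}$ of these moves occur in one
step.
\end{proof}

\section{Cartesian powers of $\Gamma(n,q)$\label{Sect_Powers}}

Throughout this section and the next, $d\geq2$ and $n=m^{2}$ are fixed, with
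$m$ even, and $q$ is a multiple of $n$. Choose a partition
\[
C=\{u_{1},u_{2}\}\cup P_{1}\cup P_{2}\cup D,
\qquad |P_{1}|=|P_{2}|=n,\quad |D|=q.
\]
Choose also a map $\nu:L\cup D\rightarrow\mathbb{Z}/n\mathbb{Z}$ which is
bijective on $L_{1}$ and on $L_{2}$, and takes each value $q/n$ times on $D$.

Call $i$ a \emph{leaf position} of $z=(z_{1},\ldots,z_{d})\in V^{d}$ if
$z_{i}\in L$. The number of leaf positions is the \emph{level} of $z$. Two
vertices lie in the same \emph{cell} if they have the same leaf positions and
the same entries in those positions. A cell of level $j$ induces a product of
$d-j$ complete graphs on $C$. We partition $V^{d}$ into four sets:
\begin{align*}
Q&=C^{d},\\
X&=\{z\in(L\cup D)^{d}\mid z\text{ has level }1\},\\
Z&=\{z\in(L\cup D)^{d}\mid z\text{ has level at least }2\},\\
W&=V^{d}\setminus(Q\cup X\cup Z).
\end{align*}
Put $Y=Q\cup X$ and $R=Z\cup W$. A vertex of $R$ has at least two coordinates
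outside $D$, and therefore
\begin{equation}
|R|\leq\binom{d}{2}(4n+2)^{2}(q+4n+2)^{d-2}. \label{Eq_R}
\end{equation}
We assume from now on that
\begin{equation}
q\geq4dn,\qquad
2|R|\leq\frac{q^{d-1}}{2n},\qquad
|C|^{k}-q^{k}\leq\frac{q^{k}}{2n}\quad(0\leq k\leq d-2).
\label{Eq_Large}
\end{equation}
By \eqref{Eq_R} and $|C|=q+2n+2$, this holds for all sufficiently large $q$.

Pebbles will pass between cells through the following stars. Choose a position
$i$, entries from $L\cup D$ for all the other positions, and $s\in\{1,2\}$. The
vertices with these entries whose $i$-th coordinate lies in
$L_{s}\cup\{u_{s}\}\cup P_{s}$ form a \emph{gate} of direction $i$. The vertex
with $i$-th coordinate $u_{s}$ is its \emph{centre}, and is adjacent to all the
others. The $n$ vertices with $i$-th coordinate in $L_{s}$ are its \emph{outer}
vertices, and the $n$ vertices with $i$-th coordinate in $P_{s}$ are its
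\emph{inner} vertices.

A centre or an inner vertex has exactly one coordinate outside $L\cup D$, so it
belongs to only one gate. A vertex of $(L\cup D)^{d}$ is an outer vertex of one
gate for each of its leaf positions. Suppose that each vertex of a set $T$ is
assigned to one gate of which it is an outer vertex, and that no gate is
assigned more than $k$ vertices, where $k\leq n$. We may then apply Lemma
\ref{Lem_Exchange} in all gates simultaneously. In $2k+1$ steps this
interchanges, in each gate, the assigned vertices with the same number of inner
vertices, and fixes everything else. We call the resulting permutation an
\emph{exchange} of $T$.

Our first lemma disposes of permutations of small support which avoid $Z$.

\begin{lemma}
\label{Lem_Small}A permutation $\sigma$ of $V^{d}$ which fixes $Z$ pointwise
and moves at most $2|R|$ vertices can be routed in $8d^{2}-2d-4$ steps.
\end{lemma}

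\begin{proof}
Let $S$ be the support of $\sigma$ and mark the pebbles on $S$. Each cell of
level $j\geq1$ contains at most $q^{d-j}/(2n)$ marked pebbles. For $j=1$ this is
the second inequality of \eqref{Eq_Large}. For $j\geq2$ it follows from the
third, since the cell has $|C|^{d-j}-q^{d-j}$ vertices outside $Z$. In
particular there are no marked pebbles at level $d$.

We bring the marked pebbles into $Q$ by clearing the levels $j=d-1,\ldots,1$ in
turn. Assume that the levels above $j$ have been cleared, that each cell of
level $j$ contains at most $q^{d-j}/n$ marked pebbles, and that the levels below
$j$ have not been touched. For a cell of level $j$, let $i$ be its first leaf
position and let $f$ be its first position which is not a leaf position. Select
the vertices $z$ of the cell which lie in $(L\cup D)^{d}$ and satisfy
$\nu(z_{i})=\nu(z_{f})$. There are $q^{d-j}/n$ of them. Assign each to its gate
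of direction $i$. The outer vertices of a gate have the same leaf positions and
the same $z_{f}$, but different values of $\nu(z_{i})$. Hence no gate is
assigned more than one vertex.

By Lemma \ref{Lem_Hamming}, in $4d-2$ steps we can rearrange the cells of levels
$j$ and $j-1$ so that the marked pebbles of level $j$ lie on selected vertices,
and those of level $j-1$ lie in $(L\cup D)^{d}$. For the latter there are
$q^{d-j+1}$ places in each cell, which is enough (for $j=1$ use
$|S|\leq q^{d}$). Now apply an exchange of the set of selected vertices, in $3$
steps. No marked pebble lay on an inner vertex, so level $j$ is cleared.

A cell of level $j-1$ receives pebbles from at most $2dn$ cells of level $j$. It
therefore gains at most $2dq^{d-j}\leq q^{d-j+1}/(2n)$ marked pebbles. If
$j\geq2$, it now contains at most $q^{d-j+1}/n$ of them, and we can continue.

We have routed, in $(d-1)(4d+1)$ steps, a permutation $g$ with
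$S^{g}\subseteq Q$. Since $g^{-1}\sigma g\in\Sym(Q)$, Lemma \ref{Lem_Hamming}
shows that $\sigma=g(g^{-1}\sigma g)g^{-1}$ can be routed in
\[
2(d-1)(4d+1)+4d-2=8d^{2}-2d-4
\]
steps.
\end{proof}

We turn to $\Sym(Y)$. A \emph{fibre} is the intersection of $X$ with a cell of
level $1$. There are $2dn$ fibres, and each induces a product of $d-1$ complete
graphs on $D$. Let
\[
A=\Sym(Q)\times\prod_{F}\Sym(F)\leq\Sym(Y),
\]
where $F$ runs over the fibres. By Lemma \ref{Lem_Hamming}, each element of $A$
can be routed inside $Y$ in $4d-2$ steps.

Let $F$ be a fibre with leaf position $i$, and let $f$ be the first position
other than $i$. Call $z\in F$ a \emph{port} if
$\nu(z_{i})\equiv\nu(z_{f})\pmod m$. Each fibre has $\kappa=q^{d-1}/m$ ports.
Assign each port to the unique gate containing it. A gate which is assigned a
port is assigned exactly $n/m=m$ ports, and its centre and inner vertices lie in
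$Q$. Let $e$ be an exchange of the set of all ports. Then $e$ can be routed
inside $Y$ in $2m+1$ steps.

\begin{proposition}
\label{Prop_DoubleCoset}$\Sym(Y)=(AeA)^{m+1}$. Consequently every element of
$\Sym(Y)$ can be routed inside $Y$ in $2n+(4d+1)m+8d-3$ steps.
\end{proposition}

\begin{proof}
Let $\rho\in\Sym(Y)$, and consider the pebbles whose starting point or
destination under $\rho$ lies in $X$. We colour them with $1,\ldots,m$ so that,
for every fibre $F$ and every colour, exactly $\kappa$ pebbles of that colour
start in $F$ and exactly $\kappa$ are destined for $F$.

To do so, split the pebbles starting in each fibre into $\kappa$ groups of size
$m$, and let each of our pebbles which starts in $Q$ form a group by itself.
Form a second system of groups in the same way, using destinations in place of
starting points. The pebbles are then the edges of a bipartite multigraph of
maximum degree $m$, whose vertices are the groups of the two systems. By
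K\"{o}nig's theorem \cite{Konig}, such a multigraph has a proper edge colouring
with $m$ colours. Every group of size $m$ receives each colour once, as
required.

By \eqref{Eq_Large} we have $|Q|\geq q^{d}\geq4dnq^{d-1}=2|X|$. Hence at least
$|X|$ pebbles start in $Q$ and are destined for $Q$. From these choose disjoint
sets of $\kappa$ \emph{fillers}, one set for each fibre.

We now perform rounds $t=1,\ldots,m+1$, each consisting of an element of $A$
followed by $e$. The element of $A$ is chosen so that, for every fibre $F$:

(a) the ports of $F$ hold the pebbles of colour $t$ which started in $F$ if
$t\leq m$, and the fillers of $F$ if $t=m+1$;

(b) the $\kappa$ vertices of $Q$ which $e$ maps into $F$ hold the fillers of $F$
if $t=1$, and the pebbles of colour $t-1$ destined for $F$ if $t\geq2$.

Only the pebbles named in (a) and (b) are moved by $e$. By induction on $t$, the
pebbles required in (a) are therefore in $F$ when round $t$ begins. Those
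required in (b) are in $Q$, because they either started there or were brought
there in round $t-1$. So the required element of $A$ exists.

After the last round each fibre holds exactly the pebbles destined for it, and
hence so does $Q$. One more element of $A$ completes $\rho$. This proves that
$\rho\in(Ae)^{m+1}A=(AeA)^{m+1}$. The number of steps is at most
\[
(m+1)(2m+1)+(m+2)(4d-2)=2n+(4d+1)m+8d-3. \qedhere
\]
\end{proof}

\section{$\rt(\Gamma^{d})<\rt(\Gamma)$ for large $n$ and $q$\label{Sect_Main}}

In this section we prove Theorems \ref{Th_Main} and \ref{Th_Gamma}. It remains
to deal with $Z$. We empty $Z$ completely and then refill it, so each of its
vertices is served twice. On the other hand, each of them lies in at least two
gates, and sharing the work between two directions compensates for this exactly.

\begin{lemma}
\label{Lem_Deep}There are disjoint subsets $Z^{\ast},B\subseteq W$, both of size
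$|Z|$, and a permutation $g$ which interchanges $Z$ and $Z^{\ast}$, fixes all
other vertices, and can be routed inside $R$ in $n+1$ steps.
\end{lemma}

\begin{proof}
Let $z\in Z$ and let $i<i'$ be its first two leaf positions. Assign $z$ to its
gate of direction $i$ if $\nu(z_{i})\equiv\nu(z_{i'})\pmod2$, and to its gate of
direction $i'$ otherwise. Since $n$ is even, every gate is assigned either none
or exactly $n/2$ of its outer vertices. In the second case its centre and its
inner vertices have a coordinate in $L$ and a coordinate in $C\setminus D$, so
they lie in $W$. Let $g$ be an exchange of $Z$, and put $Z^{\ast}=Z^{g}$. Each
gate in use has $n/2$ inner vertices outside $Z^{\ast}$, and we let $B$ be the
set of all these vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Gamma}]
The lower bounds are given by Lemma \ref{Lem_Lower}. For the upper bound assume
\eqref{Eq_Large}, let $Z^{\ast}$, $B$ and $g$ be as in Lemma \ref{Lem_Deep}, and
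let $\pi\in\Sym(V^{d})$. Call a pebble \emph{special} if its destination lies in
$Z$. We route $\pi$ as follows.

1. There are at most $|B|$ special pebbles outside $Z$. Bring all of them into
$B$ by transposing each one which is not yet there with a non-special pebble of
$B$. The product of these disjoint transpositions fixes $Z$ pointwise and moves
at most $2|Z|$ vertices, so Lemma \ref{Lem_Small} applies to it.

2. Choose $\rho\in\Sym(Y)$ which delivers every pebble that now lies in $Y$ and
is destined for $Y$. Take a routing of $\rho$ inside $Y$ with
$t=2n+(4d+1)m+8d-3$ steps, as in Proposition \ref{Prop_DoubleCoset}, and note
that $t\geq2n+2$. Perform its first $n+1$ steps while routing $g$ inside $R$.
All special pebbles now lie in $Z^{\ast}\cup B$.

3. Interrupt the routing of $\rho$. Using Lemma \ref{Lem_Small}, route an element
of $\Sym(Z^{\ast}\cup B)$ which, for each $z\in Z$, puts the pebble destined for
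$z$ on $z^{g}$. When this is finished, all pebbles outside $Z^{\ast}\cup B$ are
back where they were at the interruption.

4. Perform the remaining steps of the routing of $\rho$ while routing $g^{-1}$
inside $R$. Now every vertex of $Z$ holds its correct pebble.

5. A pebble which has not been delivered either lay in $R$ at the end of stage 1
or is destined for $R$. So there are at most $2|R|$ such pebbles, and none of
them lies in $Z$. Deliver them by a third application of Lemma \ref{Lem_Small}.

The total number of steps is at most
\[
t+3(8d^{2}-2d-4)=2n+(4d+1)m+24d^{2}+2d-15\leq2n+(4d+1)m+25d^{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Main}]
Choose an even $m$ with $(4k+1)m+25k^{2}\leq\frac52\varepsilon m^{2}$ and put
$n=m^{2}$. Then choose a multiple $q$ of $n$ which satisfies \eqref{Eq_Large} for
all $2\leq d\leq k$. By Theorem \ref{Th_Gamma}, the graph $G=\Gamma(n,q)$
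satisfies
$\rt(G^{d})\leq(2+\frac52\varepsilon)n\leq(\frac45+\varepsilon)\rt(G)$
for these $d$.
\end{proof}

\begin{proof}[Proof of Remark \ref{Rem_Explicit}]
For $d=2$ we have $|R|\leq(4n+2)^{2}$ by \eqref{Eq_R}, and the third condition in
\eqref{Eq_Large} is trivial. Hence $q=4n(4n+2)^{2}$ satisfies \eqref{Eq_Large}.
For $m=26$ we have $n=676$, $5n/2=1690$ and $2n+9m+100=1686$.
\end{proof}

\section{Stars and their products with a fixed graph\label{Sect_Star}}

Throughout this section $H$ is a connected graph with $h$ vertices, and implied
constants depend only on $H$. Let $u$ be the centre of $K_{1,n}$. We call the
$h$ vertices $(u,y)$ of $K_{1,n}\cart H$ \emph{hubs}. For a leaf $x$, the set
$\{x\}\times V(H)$ is \emph{column} $x$.

A \emph{job} of length $k\geq2$ is a sequence of distinct pebbles
$p_{1},\ldots,p_{k}$, lying in columns $x_{1},\ldots,x_{k}$, such that
$x_{i}\neq x_{i+1}$ for all $i$, where $x_{k+1}=x_{1}$. A column may occur
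several times. To \emph{execute} the job is to bring each $p_{i}$ into column
$x_{i+1}$, in such a way that every other pebble ends in the column, or on the
hub, where it was before.

\begin{lemma}
\label{Lem_Job}Let $(u,y)$ be a hub and let $t_{0}\geq h$. A job of length $k$
can be executed in the steps $1,\ldots,t_{0}+k+1$, using only its own columns and
this hub, so that the hub is used only in the last $k+1$ of these steps.
\end{lemma}

\begin{proof}
Let $p_{k+1}$ be the pebble on the hub. For $1\leq i\leq k+1$ we swap $(u,y)$
with $(x_{i},y)$ in step $t_{0}+i$. This executes the job provided that $p_{i}$
lies on $(x_{i},y)$ just before that step. Accordingly, we give $p_{i}$ the
\emph{deadline} $t_{0}+i$ in column $x_{i}$. The deadline of $p_{k+1}$ takes
effect when it enters column $x_{1}$, and a pebble loses its deadline when it
leaves its column. Any two deadlines in the same column differ by at least $2$.

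In each column $x$ of the job take a spanning tree rooted at $(x,y)$, and regard
the hub as the parent of the root. We maintain the following condition: just
before step $t$, a pebble with deadline $\tau$ has depth at most $\tau-t$. This
holds for $t=1$, since all depths are less than $h$. It also holds for $p_{k+1}$
when that pebble enters at the root.

In step $t$, swap every pebble whose depth is exactly $\tau-t$ with the pebble at
the parent vertex. The depths of two such pebbles in one column differ by at
least $2$, so the edges used are disjoint. The swaps with the hub are exactly
those prescribed above. The condition is clearly preserved for pebbles which move
up or do not move. Suppose that a pebble with deadline $\tau'$ is pushed down
from depth $\tau-t-1$ to depth $\tau-t$. The condition gives $\tau'\geq\tau-1$,
and hence $\tau'\geq\tau+2$. So $\tau-t\leq\tau'-(t+1)$, as required.
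\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Star}]
1. For the lower bound, form $\lfloor n/2\rfloor$ disjoint pairs of columns, and
take a permutation which interchanges the two columns of each pair. Fix a pair,
and consider the swaps between a hub and one of its two columns. Each such swap
brings one pebble into one of these columns. Each of the $2h$ pebbles of the pair
must be brought in by such a swap, while an earliest such swap brings in a pebble
which started elsewhere. So there are at least $2h+1$ of these swaps. A step
contains at most $h$ swaps involving hubs, and therefore
\[
\rt(K_{1,n}\cart H)\geq\frac{2h+1}{h}\left\lfloor\frac n2\right\rfloor.
\]

2. For the upper bound, note that $K_{1,n}\cart H$ has diameter at most $h+1$.
Hence any transposition can be routed in at most $2h+1$ steps, by swapping along
a shortest path and back. After $O(1)$ steps we may thus assume that all hubs
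hold their correct pebbles.

Form a directed multigraph on the leaves, with an arc from $x$ to $x'$ for each
pebble in column $x$ which is destined for a different column $x'$. It has at
most $hn$ arcs, and at every vertex the indegree equals the outdegree. At most
$n/2$ components contain arcs. Choose an Euler tour in each of them, and put
$\ell=\lceil n^{1/3}\rceil$.

A tour of length at most $\ell$ is a job which brings all its pebbles to their
correct columns. Cut each longer tour into as few segments of length at most
$\ell$ as possible. This produces at most $2hn/\ell$ segments. If the first and
last pebbles of a segment lie in the same column, delete the last one. What
remains is either empty or a job, and it leaves at most one pebble of the segment
in a wrong column. Define the \emph{cost} of a job of length $k$ to be $k+1$. The
total cost of our jobs is at most
\[
hn+\frac n2+\frac{2hn}{\ell}.
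\]

Each column meets at most $h$ jobs, so each job shares a column with fewer than
$h\ell$ others. We can therefore partition the jobs into at most $h\ell$ classes
so that two jobs of one class have no column in common. We treat the classes one
after another. This is legitimate because a pebble stays in its column until its
own job is executed.

Consider a class of total cost $c$. Give its jobs one at a time to the currently
least loaded hub. Then no hub receives a total cost greater than $c/h+\ell+1$. By
Lemma \ref{Lem_Job}, after $h$ preparatory steps each hub can execute its jobs
without a pause, and all hubs can work simultaneously. Summing over the classes,
all jobs are executed in at most
\[
n+\frac{n}{2h}+\frac{2n}{\ell}+h\ell(h+\ell+1)
=\left(1+\frac1{2h}\right)n+O(n^{2/3})
\]
steps. At most $2hn/\ell$ pebbles are now in wrong columns. They can be brought
to their correct columns by at most $2hn/\ell$ transpositions, which takes
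$O(n^{2/3})$ steps. Finally, $\rt(H)$ steps inside the columns deliver all
pebbles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro_Chain}]
Apply Theorem \ref{Th_Star} to the graphs $H^{j}$ with $0\leq j\leq k$, where
$H^{0}$ is a single vertex. The coefficients $1+1/(2h^{j})$ decrease strictly
with $j$, which gives the first assertion. For the second, observe that
$\rt(K_{1,n}\cart H)/\rt(K_{1,n})$ tends to $(2h+1)/(3h)$ as
$n\rightarrow\infty$, and that $h$ is arbitrary.
\end{proof}

\end{document}
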